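\documentclass[a4paper]{amsart}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\pa}{\partial}

\begin{document}
\title[The covariogram and Kronecker's criterion]{The covariogram and Kronecker's\\ rationality criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The covariogram of a convex body $K$ in $\R^n$ records the volume of $K\cap(K+x)$ as a function of $x$. G.~Bianchi proved that two sufficiently smooth convex bodies with positive Gauss curvature and equal covariograms agree up to a translation and a point reflection. His proof rests on T.~Kobayashi's description of the complex zeros of the Fourier transform of $1_K$.

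We give a short proof which does not locate any zero. After a reflection, and unless the conclusion is immediate, the quotient of the Laplace transforms of the two bodies has finitely many zeros and poles in an open set of directions. Kronecker's criterion for rational power series carries this property to all directions, and this forces the curvatures to agree. The proof needs only $[(n+3)/2]$ derivatives of the boundary.
\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a convex body in $\R^n$, $n\geq2$, and write $\la_n$ for Lebesgue measure. The \emph{covariogram} of $K$ is
\begin{equation}\label{convolution}
g_K(x)=\la_n\big(K\cap(K+x)\big)=(1_K\ast1_{-K})(x),\qquad x\in\R^n.
\end{equation}
All translates of $K$ and of $-K$ share this function, and in 1986 G.~Matheron asked about the converse.

\smallskip

\textbf{Covariogram Problem.} \emph{If $H$ and $K$ are convex bodies with $g_H=g_K$, must $H$ be a translate of $K$ or of $-K$?}

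\smallskip

The Fourier transform of $g_K$ is $|\widehat{1_K}|^2$, so this is a question of phase retrieval. In the plane the answer is affirmative (see Bianchi, Segala and Vol\v{c}i\v{c}~\cite{BSV} for $C^2_+$ bodies and Averkov and Bianchi~\cite{AB} in general). A recent preprint of Liu, Lu, Sun and Yang~\cite{LLSY} gives the same answer in $\R^3$, by factoring $\widehat{1_K}$ in several complex variables and studying associated vector fields near $\pa K$. For $n\geq4$ Cartesian products provide counterexamples (see Bianchi~\cite{B05}). Further results are surveyed in~\cite{B23}.

Bianchi~\cite[Theorem~1.1]{B16} proved that in no dimension is there a counterexample with $H$ and $K$ of class $C^{r(n)}_+$. Here $r(n)=8$ for $n=2,4,6$, $r(n)=9$ for $n=3,5,7$ and $r(n)=[(n-1)/2]+5$ for $n\geq8$, the brackets denoting integer part. Since $r(n)>(n+1)/2$, his theorem is contained in the following one.

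\begin{theorem}\label{main}
Let $n\geq2$ and let $m>(n+1)/2$ be an integer. If $H$ and $K$ are convex bodies in $\R^n$ of class $C^m_+$ and $g_H=g_K$, then $H$ is a translate of $K$ or of $-K$.
\end{theorem}

We keep the outer frame of~\cite{B16}. For each $u\in\Sn$ the covariogram determines the unordered pair $\{\tau_K(u),\tau_K(-u)\}$ of Gauss curvatures at the boundary points with outer normals $\pm u$. By Minkowski's uniqueness theorem it is enough to show that a single reflection of $H$ puts all these pairs in the same order for $H$ and $K$. The idea of using for this purpose the zeros of $\widehat{1_K}$ on the complex lines $\C u$ also comes from~\cite{B16}. That paper extends to finite smoothness a theorem of Kobayashi~\cite{Kob}, which locates the large zeros uniformly in $u$, shows that they are simple and arranges them in analytic branches over the sphere. The branches of $H$ are then matched with those of $K$.

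Our proof replaces all of this by two observations on the function of one variable
\[
Q_u(z)=\int_Ke^{z\langle x,u\rangle}\,dx\Big/\int_He^{z\langle x,u\rangle}\,dx,
\]
which satisfies $Q_u(z)Q_u(-z)=1$. First, if $\tau(u)<\tau(-u)$ for both bodies, the maximum principle shows that $Q_u$ has finitely many zeros and poles. Second, this finiteness says that $Q_u'/Q_u$ is rational. By Kronecker's criterion it is therefore expressed by polynomial equations in $u$, and so it passes from an open set of directions to the whole sphere. Each $Q_u$ is then an exponential times a rational function, and letting $z\to+\infty$ gives $\tau_H(u)=\tau_K(u)$.

The only asymptotic information required is the leading term of the transform along the real and imaginary axes, for one fixed $u$ at a time. It is classical (see Hlawka~\cite{Hla} and Herz~\cite{Herz}), and we prove it in Section~\ref{sec_axes} under our regularity assumption. It also yields the unordered pair of curvatures, so the study of $g_K$ near the origin and near the boundary of its support made in~\cite{B16} is not needed either. The two observations are proved in Section~\ref{sec_zeros}, and the theorem in Section~\ref{sec_proof}.

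Both observations have precedents. In one-dimensional phase retrieval the ambiguity is known to consist in reflecting zeros (see Akutowicz~\cite{Aku}), and keeping the zeros out of a half-plane is a familiar way of reducing it (see Klibanov, Sacks and Tikhonravov~\cite{KST}). Hankel determinants depending on parameters are a standard tool for functions that are rational in some of their variables (see, for instance, Ivanova and Melikhov~\cite{IM}). We know of no earlier use of this combination for the Covariogram Problem.

\section{Notation and preliminaries}\label{sec_prelim}

\subsection{Convex bodies}
A \emph{convex body} is a compact convex set with interior points. For $u\in\Sn$ we put $h_K(u)=\max_{x\in K}\langle x,u\rangle$ and $w_K(u)=h_K(u)+h_K(-u)$. The body $K$ is of class $C^m_+$, $m\geq2$, if $\pa K$ is a $C^m$ hypersurface with positive Gauss curvature. In that case $\tau_K(u)$ is the Gauss curvature at the unique point of $\pa K$ with outer normal $u$. We set
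\[
\ga=\frac{n+1}2,\qquad a_K(u)=\frac{(2\pi)^{(n-1)/2}}{\sqrt{\tau_K(u)}}.
\]
The function $a_K$ is positive and continuous, and $a_{-K}(u)=a_K(-u)$.

\emph{Minkowski's uniqueness theorem} \cite[Theorem~8.1.1]{Sch} states that convex bodies with the same surface area measure are translates. For a $C^2_+$ body this measure has density $1/\tau_K$. Hence $a_H=a_K$ on $\Sn$ implies that $H$ is a translate of $K$.

\subsection{Laplace and Radon transforms}
For $u\in\Sn$ and $z\in\C$ let
\[
F_{K,u}(z)=\int_Ke^{z\langle x,u\rangle}\,dx.
\]
This entire function is of \emph{exponential type}, that is, bounded in modulus by $Ce^{C|z|}$ for some $C$, and $F_{K,u}(0)=\la_n(K)>0$. By~\eqref{convolution},
\begin{equation}\label{product}
F_{K,u}(z)F_{K,u}(-z)=\int_{\R^n}g_K(x)e^{z\langle x,u\rangle}\,dx.
\end{equation}
We parametrize the sections of $K$ orthogonal to $u$ by their depth $t$, and write
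\[
S_{K,u}(t)=\la_{n-1}\big(\{x\in K:\langle x,u\rangle=h_K(u)-t\}\big).
\]
Thus $S_{K,-u}(t)=S_{K,u}(w_K(u)-t)$. On the closed half-plane $\Pi=\{z\in\C:\operatorname{Re}z\geq0\}$ we define, with the principal branch of the power,
\[
\Phi_{K,u}(z)=z^\ga e^{-h_K(u)z}F_{K,u}(z)=z^\ga\int_0^{w_K(u)}e^{-zt}S_{K,u}(t)\,dt.
\]
This function is continuous on $\Pi$, holomorphic in its interior, and satisfies $|\Phi_{K,u}(z)|\leq\la_n(K)|z|^\ga$.

\subsection{Functions of one complex variable}
We use three textbook theorems.

\smallskip

\emph{The Phragm\'en--Lindel\"of principle} \cite[Lecture~6]{Lev}. Let $\Psi$ be continuous on $\Pi$, holomorphic in its interior and of at most polynomial growth. If $|\Psi|\leq b$ on the imaginary axis, then $|\Psi|\leq b$ on $\Pi$.

\smallskip

\emph{Hadamard's factorization theorem} \cite[Lecture~4]{Lev}. An entire function of exponential type which does not vanish at $0$ equals $e^{\alpha+\beta z}\prod_j(1-z/z_j)e^{z/z_j}$, where $\alpha,\beta\in\C$ and the $z_j$ are its zeros, repeated according to multiplicity. If a quotient $Q$ of two such functions has finitely many zeros and poles, then all but finitely many factors cancel, and so
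\begin{equation}\label{hadamard}
Q(z)=e^{cz}R(z)\qquad\text{with $c\in\C$ and $R$ rational.}
\end{equation}

\smallskip

\emph{Kronecker's criterion} \cite[Chapter~I]{Sal}. A power series $\sum_{k\geq0}c_kz^k$ represents a rational function if and only if $\det(c_{i+j})_{i,j=0}^N=0$ for all sufficiently large $N$.

\section{Reading the curvature in the Laplace transform}\label{sec_axes}
In this section $m>\ga$ is an integer, $K$ is of class $C^m_+$, the direction $u$ is fixed and $w=w_K(u)$.

\begin{proposition}\label{prop_axes}
The following assertions hold, with $s$ a real variable.
\begin{enumerate}[(I)]
\item\label{real_axis} $\Phi_{K,u}(s)\to a_K(u)$ as $s\to+\infty$.
\item\label{imag_axis} $\Phi_{K,u}(\ii s)=a_K(u)+a_K(-u)\,e^{\ii(\pm\pi\ga-ws)}+o(1)$ as $s\to\pm\infty$.
\item\label{pair} The unordered pair $\{a_K(u),a_K(-u)\}$ depends only on $g_K$ and $u$.
\end{enumerate}
\end{proposition}

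Put $p(t)=t^{\ga-1}/\Gamma(\ga)$ for $t>0$. We first show that the shallow sections of $K$ behave like those of its osculating paraboloid. As in~\cite{B16}, we compute their volume in polar coordinates.

\begin{lemma}\label{lem_sections}
The function $S=S_{K,u}$ is of class $C^m$ on $(0,w)$ and, with $a=a_K(u)$,
\begin{equation}\label{endpoint}
S^{(k)}(t)=a\,p^{(k)}(t)+o\big(t^{\ga-1-k}\big)\qquad\text{as $t\to0^+$, for $k=0,\dots,m$.}
\end{equation}
\end{lemma}

\begin{proof}
Take orthonormal coordinates $(y,t)\in\R^{n-1}\times\R$ with origin at the point of $\pa K$ with outer normal $u$, and with the $t$-axis in the direction $-u$. If $(y_0,t)$ is interior to $K$ and $\te\in S^{n-2}$, define $\rho=\rho(\te,t)>0$ by $(y_0+\rho\te,t)\in\pa K$. Then
\begin{equation}\label{polar}
S(t)=\frac1{n-1}\int_{S^{n-2}}\rho(\te,t)^{n-1}\,d\te,
\end{equation}
where $d\te$ is surface measure (counting measure if $n=2$). A ray from an interior point meets $\pa K$ transversally, so $\rho$ is $C^m$ by the Implicit Function Theorem. One and the same $y_0$ serves for all $t$ near a given point of $(0,w)$. Hence $S$ is $C^m$ on $(0,w)$.

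Near the origin $K$ is the epigraph of a $C^m$ function $f(y)=q(y)+o(|y|^2)$, where $q$ is a positive definite quadratic form with $\det D^2q=\tau_K(u)$. The sections shrink to the origin as $t\to0^+$. For small $t$ we may therefore take $y_0=0$, and then $f(\rho(\te,t)\te)=t$. For small $\ee>0$ let
\[
f_\ee(y)=\ee^{-1}f(\ee^{1/2}y),\qquad\rho_\ee(\te,t)=\ee^{-1/2}\rho(\te,\ee t),
\]
so that $\rho_\ee(\te,\cdot)$ is the inverse of the function $s\mapsto f_\ee(s\te)$, $s>0$.

As $\ee\to0$, $f_\ee$ tends to $q$ with all derivatives up to order $m$, uniformly on bounded sets. For orders at most $2$ this is Taylor's formula, and the derivatives of order $k\geq3$ are $O(\ee^{k/2-1})$. Moreover $t=\rho^2(q(\te)+o(1))$ shows that $\rho_\ee(\te,1)\to q(\te)^{-1/2}$ uniformly in $\te$. At this limit point the derivative of $s\mapsto q(s\te)$ is $2q(\te)^{1/2}$, which is bounded away from $0$. Now, for $k\geq1$, the $k$-th derivative of the inverse of a function $\psi$ at $\psi(s)$ is a fixed polynomial in $1/\psi'(s),\psi''(s),\dots,\psi^{(k)}(s)$. Consequently, at $t=1$, the $t$-derivatives of $\rho_\ee(\te,t)$ up to order $m$ tend to those of $(t/q(\te))^{1/2}$, uniformly in $\te$. By~\eqref{polar},
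\[
\ee^{k+1-\ga}S^{(k)}(\ee)
=\frac{d^k}{dt^k}\bigg|_{t=1}\int_{S^{n-2}}\frac{\rho_\ee(\te,t)^{n-1}}{n-1}\,d\te
\ \longrightarrow\ \frac{d^k}{dt^k}\bigg|_{t=1}\la_{n-1}\big(\{q\leq t\}\big).
\]
The ellipsoid $\{q\leq t\}$ has volume $(2\pi t)^{(n-1)/2}/\big(\Gamma(\ga)\sqrt{\tau_K(u)}\big)=a\,p(t)$. Since $p^{(k)}(1)=\ee^{k+1-\ga}p^{(k)}(\ee)$, we obtain~\eqref{endpoint}.
\end{proof}

The second lemma is a form of the standard estimate for integrals with an algebraic singularity at an endpoint (compare Erd\'elyi~\cite[Chapter~II]{Erd}).

\begin{lemma}\label{lem_laplace}
If a $C^m$ function $S$ on $(0,\infty)$ vanishes for large $t$ and satisfies~\eqref{endpoint} for some constant $a$, then
\[
z^\ga\int_0^\infty e^{-zt}S(t)\,dt\to a\qquad\text{as $|z|\to\infty$, $z\in\Pi$.}
\]
\end{lemma}

\begin{proof}
The Laplace transform of $e^{-t}p(t)$ is $(1+z)^{-\ga}$. It thus suffices to show that the transform of $E(t)=S(t)-ae^{-t}p(t)$ is $o(\delta^\ga)$, where $\delta=1/|z|$. For $k\leq m$, the function $E^{(k)}(t)$ is $o(t^{\ga-1-k})$ at $0$ and decays exponentially at infinity. Integrating by parts $m$ times on $(\delta,\infty)$ and using $|e^{-zt}|\leq1$, we get
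\[
\left|\int_0^\infty e^{-zt}E(t)\,dt\right|\leq\int_0^\delta|E|\,dt+\sum_{k=0}^{m-1}\delta^{k+1}|E^{(k)}(\delta)|+\delta^m\int_\delta^\infty|E^{(m)}|\,dt.
\]
The first two terms are $o(\delta^\ga)$. Write $|E^{(m)}(t)|=t^{\ga-1-m}\eta(t)$, where $\eta$ is bounded and tends to $0$ at $0$. The last term is then $\delta^\ga\int_1^\infty s^{\ga-1-m}\eta(\delta s)\,ds$. As $m>\ga$, it too is $o(\delta^\ga)$, by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_axes}]
Let $\chi$ be a smooth function equal to $1$ for $t\leq w/3$ and to $0$ for $t\geq2w/3$. Let $L_1$ and $L_2$ be the Laplace transforms of $\chi(t)S_{K,u}(t)$ and of $(1-\chi(w-t))S_{K,-u}(t)$, two functions supported in $[0,2w/3]$. Then
\begin{equation}\label{split}
\Phi_{K,u}(z)=z^\ga L_1(z)+z^\ga e^{-wz}L_2(-z).
\end{equation}
By the two lemmas, $z^\ga L_1(z)\to a_K(u)$ and $z^\ga L_2(z)\to a_K(-u)$ as $|z|\to\infty$ in $\Pi$.

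\emph{Assertion~\eqref{real_axis}.} For $z=s\to+\infty$ the last term of~\eqref{split} is $O(s^\ga e^{-ws/3})$.

\emph{Assertion~\eqref{imag_axis}.} For $z=\ii s$ both $z$ and $-z$ lie in $\Pi$, and $z^\ga=e^{\pm\ii\pi\ga}(-z)^\ga$, with the sign of $s$. Substitute this in the last term of~\eqref{split}.

\emph{Assertion~\eqref{pair}.} By~\eqref{product}, the covariogram determines $|\Phi_{K,u}(\ii s)|^2=|s|^{2\ga}F_{K,u}(\ii s)F_{K,u}(-\ii s)$. By~\eqref{imag_axis}, the upper and lower limits of $|\Phi_{K,u}(\ii s)|$ as $s\to+\infty$ are $a_K(u)+a_K(-u)$ and $|a_K(u)-a_K(-u)|$. These two numbers determine the pair.
\end{proof}

\section{Directions with finitely many zeros}\label{sec_zeros}
The first proposition of this section says that if the constant term in Proposition~\ref{prop_axes}-\eqref{imag_axis} dominates the oscillating one, then it dominates in the whole half-plane.

\begin{proposition}\label{prop_halfplane}
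Let $K$ be of class $C^m_+$, with $m>\ga$. If $a_K(u)>a_K(-u)$, then $F_{K,u}$ has finitely many zeros in $\Pi$.
\end{proposition}

\begin{proof}
Let $a=a_K(u)$ and fix $b$ with $a_K(-u)<b<a$. By Proposition~\ref{prop_axes}-\eqref{imag_axis}, we have $|\Phi_{K,u}(\ii s)-a|\leq b$ for all $s$ outside a bounded interval. For $T>0$ and $z\in\Pi$ we have $|z/(z+T)|\leq\min\{1,|z|/T\}$. Hence, if $T$ is large enough,
\[
\left|\frac{z}{z+T}\,\big(\Phi_{K,u}(z)-a\big)\right|\leq b
\]
on the whole imaginary axis. By the Phragm\'en--Lindel\"of principle this inequality holds on $\Pi$. At a zero $z\in\Pi$ of $F_{K,u}$ it gives $a|z|\leq b(|z|+T)$, that is, $|z|\leq bT/(a-b)$. A nonzero entire function has finitely many zeros in a disc.
\end{proof}

The second proposition is the step which links different directions. It needs no smoothness.

\begin{proposition}\label{prop_kronecker}
Let $H$ and $K$ be convex bodies in $\R^n$ and let $Q_u=F_{K,u}/F_{H,u}$. If the meromorphic function $Q_u$ has finitely many zeros and poles for each $u$ in a nonempty open subset $U$ of $\Sn$, then the same is true for each $u\in\Sn$.
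\end{proposition}

\begin{proof}
The function $Q_u$ has finitely many zeros and poles if and only if $Q_u'/Q_u$ is rational. One implication follows from~\eqref{hadamard}, and the other holds because each zero or pole of $Q_u$ is a pole of $Q_u'/Q_u$. Near $z=0$ write
\[
\frac{Q_u'(z)}{Q_u(z)}=\frac{F_{K,u}'(z)}{F_{K,u}(z)}-\frac{F_{H,u}'(z)}{F_{H,u}(z)}=\sum_{k\geq0}c_k(u)z^k.
\]
The Taylor coefficients $\frac1{k!}\int_K\langle x,u\rangle^k\,dx$ of $F_{K,u}$ are polynomials in $u$, and the one with $k=0$ is a nonzero constant. The same applies to $H$. Thus each $c_k(u)$ is a polynomial in $u$, and so is
\[
D_N(u)=\det\big(c_{i+j}(u)\big)_{i,j=0}^N.
\]
A polynomial vanishes either on all of $\Sn$ or only on a null subset of it. Since there are countably many $D_N$, we can choose $u_0\in U$ such that each $D_N$ which vanishes at $u_0$ vanishes on all of $\Sn$. By Kronecker's criterion, $D_N(u_0)=0$ for all large $N$. For these $N$ we then have $D_N(u)=0$ for every $u\in\Sn$. By the same criterion, every $Q_u'/Q_u$ is rational.
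\end{proof}

\section{The Covariogram Problem in the class $C^m_+$}\label{sec_proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Minkowski's theorem it suffices to prove that $a_H=a_K$, possibly after replacing $H$ by $-H$. Proposition~\ref{prop_axes}-\eqref{pair} gives
\[
\{a_H(u),a_H(-u)\}=\{a_K(u),a_K(-u)\}\qquad\text{for each $u\in\Sn$.}
\]
If $a_K$ is even we are done. Otherwise, replacing $H$ by $-H$ if necessary, we may assume that the open set
\[
U=\{u\in\Sn:\ a_K(u)>a_K(-u)\ \text{ and }\ a_H(u)>a_H(-u)\}
\]
is not empty.

Let $Q_u=F_{K,u}/F_{H,u}$. From $g_H=g_K$ and~\eqref{product} we get
\begin{equation}\label{reflection}
Q_u(z)Q_u(-z)=1.
\end{equation}
For $u\in U$, Proposition~\ref{prop_halfplane} shows that $Q_u$ has finitely many zeros and poles in $\Pi$. By~\eqref{reflection} it has finitely many in $-\Pi$, and hence in $\C$. By Proposition~\ref{prop_kronecker} this holds for every $u\in\Sn$.

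Now fix any $u\in\Sn$ and write $Q_u(z)=e^{cz}R(z)$ as in~\eqref{hadamard}. By~\eqref{reflection} we have $R(z)R(-z)=1$, so the rational function $R$ has the value $1$ or $-1$ at infinity. Proposition~\ref{prop_axes}-\eqref{real_axis} gives
\[
\frac{a_K(u)}{a_H(u)}=\lim_{s\to+\infty}\left|\frac{\Phi_{K,u}(s)}{\Phi_{H,u}(s)}\right|
=\lim_{s\to+\infty}e^{(\operatorname{Re}c+h_H(u)-h_K(u))s}\,|R(s)|.
\]
The last limit can only be $0$, $1$ or $+\infty$, while the left-hand side is positive and finite. Therefore $a_H(u)=a_K(u)$.
\end{proof}

\end{document}
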